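\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\fund}{\mathbf{fund}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\nord}[1]{{:}\,#1\,{:}}

\title{Solutions to the quantum T-systems with coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mutation of quantum seeds gives a quantum version of the octahedron recurrence with coefficients. We solve it in the plane and in strips, on both sides of any admissible stepped surface, and for any nondegenerate lattice of periods. The solution is a sum over the order ideals of a poset in $\Z^4$, and in the plane it is a sum over perfect matchings. Each term carries an explicit power of the quantum parameter, which is quadratic in the height function. This extends the solution with principal coefficients (Vichitkunakorn 2015) to all points and surfaces, quantizes the Gale--Robinson formula (Chen and Musiker 2026), and extends the solution of the quantum $A_1$ T-system (Di Francesco and Kedem 2012) to all ranks.
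\end{abstract}

\maketitle

\section{Introduction}

The octahedron recurrence, or $A_\infty$ T-system, with coefficients $I$ and $J$ is the relation
\begin{equation}\label{eq:oct}
T_{i,j,k+1}T_{i,j,k-1}=J_{i,j,k}\,T_{i-1,j,k}T_{i+1,j,k}+I_{i,j,k}\,T_{i,j-1,k}T_{i,j+1,k}
\end{equation}
among variables whose three indices have odd sum. One prescribes the variables on a stepped surface $\bk$ and asks for the variable $T_p$ at another point $p$. Extending the Aztec diamond formula of \cite{EKLP}, Speyer \cite{Sp} wrote $T_p$ as a sum over the perfect matchings of a planar graph. Di Francesco \cite{DF10} used networks to solve the $A_r$ system, in which $1\le i\le r$.

Vichitkunakorn \cite{V} placed principal coefficients on the flat surface $\fund$. His main theorem is a perfect-matching formula for $T_p$ when $p$ is above $\bk$ and $\bk$ is above $\fund$. He left open the case of arbitrary $p$ and $\bk$, and proposed the study of the quantum system. Periodic reductions of \eqref{eq:oct} include the Gale--Robinson and Somos recurrences, the Q-systems and the pentagram maps. For Gale--Robinson recurrences with principal coefficients, a matching formula was announced in \cite{JMZ} and recently proved by Chen and Musiker \cite{CM}. Formulas in terms of posets appear in \cite{Gl,EF,GW}. All of these results are commutative.

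Less is known about the quantum systems, which come from the quantum cluster algebras of \cite{BZ}. Di Francesco and Kedem \cite{DFK12} solved the quantum $A_1$ T-system, and the fundamental solutions of the quantum $A_r$ Q-system are computed in \cite{DFK11,DF11}. Quantum matching formulas exist for the snake graphs of surfaces \cite{CL,Hu}. Positivity is known for all quivers \cite{Da}, but it gives no rule for the coefficients. The difficulty is in the periodic case. There many matchings produce the same monomial, and each must be given the correct power of the quantum parameter $v$. To our knowledge no such rule was known even for the quantum Somos-4 recurrence. We give one that works for all these systems.

Sections \ref{sec:qca} and \ref{sec:T} recall quantum seeds and define the quantum T-system. The definition allows a plane or a strip, a lattice of periods $\Gamma$, any coefficients of geometric type and any compatible quantization.

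Section \ref{sec:ideal} contains the main result, the order-ideal solution (Theorem \ref{thm:main}):
\[
T_p=\sum_{D}v^{\ind(D)}\,X^{\overline{m}_D+\epsilon\eta(h_D)+\nu},\qquad \ind(D)=\tfrac12\{h_D,\,g+m_D\}.
\]
Here $D$ runs over the order ideals of a finite poset, $h_D$ is a height function, and $m_D$ is an exponent vector with $m_\emptyset=g$. The sign $\epsilon$ records the side of $\bk$ on which $p$ lies, and $\epsilon\eta(h_D)+\nu$ is the exponent of the coefficients. The skew form $\{\,,\}$ comes from a total order on $\Gamma$.

Two ingredients of this section have earlier sources. The poset extends the one that Glick and Weyman \cite{GW} attach to Gale--Robinson quivers, and the induction on surfaces follows \cite{Sp,V}. The new ingredients are the statistic $\ind$ and Lemma \ref{lem:word}, which allows a whole $\Gamma$-orbit to be mutated at once. The form of $\ind$ was suggested by the signed count of torus weights in refined localization \cite{NO,Ci,De}, and it resembles the valuations of \cite{CL,Hu}. The proof uses no geometry.

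In Section \ref{sec:match} we restate the result as a perfect-matching solution (Theorem \ref{thm:match}). Its commutative case (Corollary \ref{cor:V}) removes both restrictions in the theorem of \cite{V}. Section \ref{sec:app} treats the quantum Gale--Robinson recurrences, the $A_r$ systems and the pentagram maps.

\section{Quantum cluster algebras}\label{sec:qca}

We recall the definitions of \cite{BZ} for skew-symmetric exchange matrices. For a set $U$, let $\Z^{(U)}$ be the group of finitely supported functions $U\to\Z$. The operations $[x]_+=\max(x,0)$ and $\min$ act on vectors coordinatewise.

Fix a countable set $U$ of mutable labels, a countable set $U^*$ of frozen labels and an integer $d\ge1$. Let $L=\Z^{(U\sqcup U^*)}$, with basis $(e_w)$.

\begin{defn}[Quantum seed]
A \emph{quantum seed} consists of
\begin{itemize}
\item a skew-symmetric bilinear form $\langle\,,\rangle:L\times L\to\frac1d\Z$;
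\item vectors $\beta_u\in L$ for $u\in U$, such that $\langle\beta_u,m\rangle=m_u$ for all $m\in L$;
\item elements $X^m$ $(m\in L)$ of a skew field, linearly independent over the central subring $\Z[v^{\pm1/d}]$, such that $X^mX^n=v^{\langle m,n\rangle}X^{m+n}$.
\end{itemize}
We write $\beta_u=\sum_{w\in U}b_{wu}e_w+\eta_u$ with $\eta_u\in\Z^{(U^*)}$. Then $(b_{wu})$ is the exchange matrix and $X^{\eta_u}$ is the coefficient at $u$. The cluster variables are $X_u=X^{e_u}$. The normalized product $\nord{X^m\cdots X^n}$ means $X^{m+\dots+n}$.
\end{defn}

In the notation of \cite{BZ}, $\Lambda=d\langle\,,\rangle$ and $q^{1/2}=v^{1/d}$.

\begin{defn}[Mutation]
Let $u\in U$ and $f=-e_u+[-\beta_u]_+$. Let $\cE$ be the linear involution of $L$ that sends $e_u$ to $f$ and fixes the other basis vectors. The \emph{mutation} at $u$ has the data
\[
\langle m,n\rangle'=\langle\cE m,\cE n\rangle,\qquad \beta'_u=-\beta_u,\qquad \beta'_w=\cE(\beta_w+[b_{uw}]_+\beta_u)\quad(w\ne u).
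\]
Its monomials are determined by $X'^{\,m}=X^m$ when $m_u=0$, and by $X'_u=X^f+X^{f+\beta_u}$.
\end{defn}

The result is a quantum seed and mutation is an involution \cite[Sections 3--4]{BZ}. Hence
\begin{equation}\label{eq:two}
X'_u=X^f+X^{f+\beta_u},\qquad X_u=X'^{\,f}+X'^{\,f+\beta_u}.
\end{equation}
Mutations at $u$ and $w$ commute if $b_{uw}=0$. A finite sequence of mutations involves finitely many labels, so these facts also hold in infinite rank.

\begin{defn}[Principal coefficients]
A seed has \emph{principal coefficients} if $U^*=\{u^*\mid u\in U\}$ and $\eta_u=e_{u^*}$. A compatible form is then given by $\langle e_u,e_w\rangle=0$, $\langle e_{u^*},e_w\rangle=\delta_{uw}$ and $\langle e_{u^*},e_{w^*}\rangle=b_{wu}$.
\end{defn}

\begin{remark}\label{rem:comm}
Setting $v=1$ and omitting the form gives the commutative seeds of geometric type \cite{FZ4}. All statements and proofs below remain valid for them, whether or not a compatible form exists.
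\end{remark}

\section{T-systems}\label{sec:T}

\subsection{Stepped surfaces and periods}

Fix $-\infty\le r_-\le r_+\le\infty$, and let $R=\{(i,j)\in\Z^2\mid r_-\le i\le r_+\}$ be the set of \emph{sites}. The $A_\infty$ system has $R=\Z^2$, and the $A_r$ system has $r_-=1$ and $r_+=r$. We set $T_{i,j,k}=1$ when $(i,j)\notin R$. Write $|(i,j)|=|i|+|j|$, and call sites $a,b$ \emph{neighbors} if $|a-b|=1$. A triple $(i,j,k)$ with $(i,j)\in R$ is a \emph{point} if $i+j+k$ is odd, and a \emph{center} otherwise.

\begin{defn}[Stepped surface]
A \emph{stepped surface} is a function $\bk:R\to\Z$ such that every $(a,\bk(a))$ is a point and $|\bk(a)-\bk(b)|=1$ for neighbors $a,b$. We identify $\bk$ with its graph. Its \emph{exchange matrix} $B=B_\bk$ is the skew-symmetric $R\times R$ matrix with
\begin{equation}\label{eq:B}
\begin{aligned}
B(a,a+(\sigma,0))&=\bk(a)-\bk(a+(\sigma,0)),\\
B(a,a+(0,\tau))&=\bk(a+(0,\tau))-\bk(a),\\
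B(a,a+(\sigma,\tau))&=\tfrac12\big(\bk(a+(\sigma,0))-\bk(a+(0,\tau))\big)
\end{aligned}
\end{equation}
for $\sigma,\tau=\pm1$, and with all other entries zero.
\end{defn}

For $R=\Z^2$ this is the matrix of the quiver $\mathcal Q_\bk$ of \cite{V}. A site is a \emph{valley} if all its neighbors are higher, and a \emph{peak} if all are lower. Let $\delta_a$, $\xi_a$ and $\zeta_a$ in $\Z^{(R)}$ be the indicator functions of $\{a\}$, of $\{a\pm(1,0)\}\cap R$ and of $\{a\pm(0,1)\}$. At a valley $a$ we have
\begin{equation}\label{eq:valley}
B\delta_a=\xi_a-\zeta_a .
\end{equation}
In particular, $B\delta_a$ vanishes at every valley.

\begin{defn}[Period lattice]
A \emph{period lattice} is a subgroup $\Gamma\subset\Z^3$ of vectors with even coordinate sum such that
\begin{enumerate}
\item[(i)] translation by $(\gamma_1,\gamma_2)$ preserves $R$ for all $\gamma\in\Gamma$;
\item[(ii)] $|\gamma_3|<|\gamma_1|+|\gamma_2|$ for all nonzero $\gamma\in\Gamma$;
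\item[(iii)] $(1,\pm1,0)\notin\Gamma$.
\end{enumerate}
We write $a+\gamma$ for $a+(\gamma_1,\gamma_2)$. A surface is \emph{periodic} if $\bk(a+\gamma)=\bk(a)+\gamma_3$ for all $a$ and $\gamma$.
\end{defn}

The lattice $\Gamma=0$ is allowed. Conditions (ii) and (iii) exclude only degenerate cases. If (ii) fails, a periodic surface has no valley or peak. If (iii) fails, the two products of $T$'s on the right of \eqref{eq:oct} coincide. By (ii), $\Gamma$ acts freely on $R$. Let $\bar a$ be the orbit of $a$, and let $h\mapsto\bar h$ be the linear map $\Z^{(R)}\to\Z^{(R/\Gamma)}$ that sends $\delta_a$ to $e_{\bar a}$.

\subsection{Quantum T-systems with coefficients}

\begin{defn}
A \emph{seed on} a periodic surface $\bk$ is a quantum seed with $U=R/\Gamma$ and $\beta_{\bar a}=\overline{B_\bk\delta_a}+\eta_{\bar a}$. For $h\in\Z^{(R)}$ put
\[
\eta(h)=\sum_a h(a)\eta_{\bar a},\qquad \beta(h)=\sum_a h(a)\beta_{\bar a}=\overline{B_\bk h}+\eta(h).
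\]
\end{defn}

\begin{remark}[Reflection]\label{rem:refl}
We have $B_{-\bk}=-B_\bk$. Replace $k$ by $-k$, $\Gamma$ by its mirror image, and $(\beta,\langle\,,\rangle,v)$ by $(-\beta,-\langle\,,\rangle,v^{-1})$. This turns a seed on $\bk$ into a seed on $-\bk$ with the same elements $X^m$. It commutes with mutation and exchanges valleys with peaks.
\end{remark}

Let $O$ be an orbit of valleys of $\bk$, and let $\bk'=\bk+2\cdot1_O$. Define an involution $E$ of $\Z^{(R)}$ by $E\delta_a=-\delta_a+\zeta_a$ for $a\in O$, and $E\delta_b=\delta_b$ for $b\notin O$. Its transpose $E^{\mathsf T}$ replaces $h(a)$ by $\zeta_a\cdot h-h(a)$ for $a\in O$ and keeps the other values of $h$.

\begin{prop}\label{prop:mut}
We have $B_{\bk'}=EB_\bk E^{\mathsf T}$. Mutation at $O$ takes a seed on $\bk$ to a seed on $\bk'$, and for $m,h\in\Z^{(R)}$,
\begin{equation}\label{eq:fold}
\cE\overline m=\overline{Em}+\Big(\sum_{a\in O}m(a)\Big)[-\eta_O]_+,\qquad \beta'(h)=\cE\beta(E^{\mathsf T}h).
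\end{equation}
\end{prop}

\begin{proof}
Both $B_{\bk'}$ and $EB_\bk E^{\mathsf T}$ are skew-symmetric and send $\delta_a$ to $\zeta_a-\xi_a$ for $a\in O$. For $b,c\notin O$, the $(b,c)$ entry of each is
\[
B_\bk(b,c)+\sum_{a\in O}\big(\xi_a(b)\zeta_a(c)-\zeta_a(b)\xi_a(c)\big).
\]
For the first matrix this follows from \eqref{eq:B}, and for the second from \eqref{eq:valley}.

Let $a\in O$. By (iii), $\bar\xi_a$ and $\bar\zeta_a$ have disjoint supports, so $[-\beta_O]_+=\bar\zeta_a+[-\eta_O]_+$. This gives the first formula in \eqref{eq:fold}. It also gives $[b_{O\bar c}]_+=\sum_{a'\in O}\zeta_{a'}(c)$, so the second formula is the definition of $\beta'$. By the two formulas, the mutable part of $\beta'(h)$ is $\overline{EB_\bk E^{\mathsf T}h}=\overline{B_{\bk'}h}$.
\end{proof}

We call this an \emph{upward} mutation. By Remark \ref{rem:refl}, a seed can likewise be mutated \emph{downward} at an orbit of peaks. Now fix a seed on $\bk$. Let $\mathcal S$ be the set of periodic surfaces that differ from $\bk$ on finitely many orbits.

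\begin{prop}\label{prop:cons}
If $\bk_1\le\bk_2$ in $\mathcal S$, then finitely many upward mutations lead from $\bk_1$ to $\bk_2$. Each $\bk_1\in\mathcal S$ receives a seed that is independent of the sequence of upward and downward mutations from $\bk$. In this seed, $X_{\bar a}$ depends only on the point $(a,\bk_1(a))$. If $a$ is a valley, then $\eta_{\bar a}$ depends only on the center $(a,\bk_1(a)+1)$.
\end{prop}

\begin{proof}
Suppose $\bk_1(a)<\bk_2(a)$. The same inequality holds at every neighbor that is lower on $\bk_1$. By (ii), a descending path meets each orbit at most once. So we reach a valley where $\bk_1<\bk_2$, and we can mutate its orbit. This proves the first claim by induction.

Mutations at two orbits of valleys commute, by \eqref{eq:valley}. By induction on their length, all upward sequences from $\bk_1$ to $\bk_2$ therefore give the same seed. The set $\mathcal S$ is closed under pointwise minimum. Given two sequences starting at $\bk$, choose $\bk_*\in\mathcal S$ below all the surfaces they visit. Every seed in either sequence is obtained by upward mutations from one and the same seed on $\bk_*$. This proves independence.

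Finally, two surfaces through $(a,k)$ are joined, via their minimum, by mutations that avoid $\bar a$. If $a$ is a valley of both, these mutations also avoid its neighbors, so they do not change $\beta_{\bar a}$.
\end{proof}

\begin{defn}[Quantum T-system]
Let $T_p$ be the cluster variable attached to a point $p$ by Proposition \ref{prop:cons}. If $\eta$ is the vector attached to a center $o$, put $\iota_o=[-\eta]_+$, $I_o=X^{\iota_o}$ and $J_o=X^{[\eta]_+}$. The exchange relation at $o=(i,j,k)$ is
\[
T_{i,j,k+1}=\nord{J_o\,T_{i-1,j,k}T_{i+1,j,k}T_{i,j,k-1}^{-1}}+\nord{I_o\,T_{i,j-1,k}T_{i,j+1,k}T_{i,j,k-1}^{-1}}.
\]
These relations form the \emph{quantum T-system} of the seed. At $v=1$ they become \eqref{eq:oct}.
\end{defn}

\begin{defn}[Admissible surface]
Let $p=(a_0,k_0)=(i_0,j_0,k_0)$ be a point. Put $\epsilon=1$ if $k_0\ge\bk(a_0)$, and $\epsilon=-1$ otherwise. The \emph{shadow} of $p$ is
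\[
\mathring F=\{a\in R\mid |a-a_0|<\epsilon(k_0-\bk(a))\}.
\]
The surface $\bk$ is \emph{admissible} for $p$ if $\mathring F$ is finite.
\end{defn}

Suppose that $\bk$ is admissible and $\epsilon=1$, and set
\begin{equation}\label{eq:top}
\bk^p(a)=\max\Big(\bk(a),\ \max_{\gamma\in\Gamma}\big(k_0+\gamma_3-|a-(a_0+\gamma)|\big)\Big).
\end{equation}
By (ii), this is a periodic stepped surface through $p$. It differs from $\bk$ only on $\mathring F+\Gamma$, so it lies in $\mathcal S$. Hence $T_p$ is defined. The case $\epsilon=-1$ is the mirror image.

\section{Order-ideal solution}\label{sec:ideal}

Throughout this section, $\bk$ is a periodic surface with a seed, and it is admissible for $p$.

\subsection{Posets from stepped surfaces}

For $x\in\Z^4$ put
\[
\pi(x)=\big(i_0+x_1-x_2,\ \ j_0+x_3-x_4,\ \ k_0-\epsilon(2+x_1+x_2+x_3+x_4)\big).
\]
We say that $x$ \emph{lies over} the pair formed by the first two coordinates of $\pi(x)$. Order $\Z^4$ by
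\[
x\preceq y\iff x_1\le y_1,\quad x_2\le y_2,\quad x_3\ge y_3,\quad x_4\ge y_4 .
\]
The box $\cB=\{x\in\Z_{\ge0}^4\mid x_1\le r_+-i_0,\ x_2\le i_0-r_-\}$ is convex for this order and is closed under least upper bounds.

\begin{defn}
The \emph{poset} of $(p,\bk)$ is $P=\{x\in\cB\mid\pi(x)\in\bk\}$, ordered by $\preceq$. The \emph{height function} $h_D\in\Z^{(R)}$ of an order ideal $D\subseteq P$ counts the elements of $D$ over each site.
\end{defn}

The elements of $P$ over a site form a finite chain, which is nonempty exactly for the sites in $\mathring F$. Thus $P$ is finite and $h_D$ determines $D$. The poset does not depend on $\Gamma$.

\subsection{Exponents and index}

Let $\phi(j)=\min\big(\epsilon(\bk(i_0,j)-k_0),\,-|j-j_0|\big)$. Define $g\in\Z^{(R)}$ by
\[
g(i_0,j)=\phi(j)-\tfrac12\big(\phi(j-1)+\phi(j+1)\big),\qquad g(i,j)=0\quad(i\ne i_0).
\]
Thus $g$ is $1$ at the local maxima of $\phi$ and $-1$ at its local minima. Let $\triangle$ be the finite set of centers $(i_0,j,k)$ with $\epsilon\,\bk(i_0,j)<\epsilon k<\epsilon k_0-|j-j_0|$.

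Choose a total order on $\Gamma$ compatible with addition, for instance the lexicographic order. Write $a>b$ if $a=b+\gamma$ with $\gamma>0$. Sites in different orbits are incomparable. For $h,m\in\Z^{(R)}$ set
\[
\{h,m\}=\sum_{a>b}\big(h(a)m(b)-h(b)m(a)\big).
\]

\begin{defn}
The \emph{exponent vector} and the \emph{index} of an order ideal $D$ are
\[
m_D=g+\epsilon B_\bk h_D,\qquad \ind(D)=\tfrac12\{h_D,\,g+m_D\}.
\]
\end{defn}

The form $\{h,m\}$ is a signed sum of the dot products of $h$ with the translates of $m$. So $\{h,Am\}=\{A^{\mathsf T}h,m\}$ for the $\Gamma$-invariant matrices $A=B$ and $A=E$. In particular, $\{h,Bh_1\}$ is symmetric in $h$ and $h_1$. The function $Q(h)=\{h,g\}+\frac{\epsilon}{2}\{h,Bh\}$, for which $\ind(D)=Q(h_D)$, therefore satisfies
\begin{equation}\label{eq:Q}
Q(h+h_1)=Q(h)+\{h_1,\,g+\epsilon Bh\}+\tfrac{\epsilon}{2}\{h_1,Bh_1\}.
\end{equation}
By (ii) and (iii), $B(a,b)=0$ when $a$ and $b$ are in the same orbit. So adding to $D$ one element over $a$ changes the index by
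\begin{equation}\label{eq:flip}
\sum_{b<a}m_D(b)-\sum_{b>a}m_D(b).
\end{equation}
It follows that the index is an integer.

\subsection{Order-ideal solution}

\begin{thm}[Order-ideal solution]\label{thm:main}
Let $\Gamma$ be a period lattice, let $\bk$ be a periodic stepped surface with any quantum seed, and let $p$ be any point for which $\bk$ is admissible. Then
\begin{equation}\label{eq:main}
T_p=\sum_D v^{\ind(D)}\,X^{\overline m_D+\epsilon\eta(h_D)+\nu},
\end{equation}
where $D$ runs over the order ideals of $P$ and
\begin{equation}\label{eq:nu}
\nu=\sum_{o\in\triangle}\iota_o=-\min_D\ \epsilon\,\eta(h_D).
\end{equation}
\end{thm}

We prepare for the proof with two results. The first compares the order ideals before and after an upward mutation. The second is an identity in the quantum torus.

\begin{prop}\label{prop:local}
Suppose $\epsilon=1$. Let $O$ be an orbit of valleys, and suppose that $\bk'=\bk+2\cdot1_O$ satisfies $\bk'(a_0)\le k_0$. Primes denote the objects attached to $(p,\bk')$. Let $P^\circ$ be the set of elements of $P$, or equivalently of $P'$, that do not lie over $O$.
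\begin{enumerate}
\item For $a\in O$, we have $g(a)=-1$ if $(a,\bk(a)+1)\in\triangle$, and $g(a)=0$ otherwise. Moreover $g'=Eg$.
\item For each order ideal $C$ of $P^\circ$ there is $h\in\Z^{(R)}$ with the following properties. On $O$, the vector $m=g+B_\bk h$ takes values in $\{-1,0,1\}$. Put $A_\pm=\{a\in O\mid m(a)=\pm1\}$. The order ideals of $P$ that meet $P^\circ$ in $C$ have the height functions
\[
h+1_S\qquad(S\subseteq A_-),
\]
and those of $P'$ have the height functions
\[
E^{\mathsf T}h-1_S\qquad(S\subseteq A_+).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Only the sites $a=(i_0,j)\in O$ affect $\phi$ and $g$. If $\bk(a)<k_0-|j-j_0|$, the difference is at least $2$. Then $\phi$ agrees with $\bk(i_0,\cdot)-k_0$ at $j-1,j,j+1$, so $g(a)=-1$ and $\phi'(j)=\phi(j)+2$. Otherwise $j\ne j_0$, because $\bk'(a_0)\le k_0$, and $\phi$ agrees with $-|\cdot-j_0|$ at these three places. Then $g(a)=0$ and $\phi'(j)=\phi(j)$. Hence $g'=g+\sum_{a\in O}g(a)(\zeta_a-2\delta_a)=Eg$.

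(2) Fix $a\in O$, and let $\omega_1,\dots,\omega_4$ be the unit vectors of $\Z^4$. The preimages under $\pi$ of $(a,\bk(a))$ are $x^t=x^0+t(1,1,-1,-1)$ for $t\in\Z$. We normalize $x^0$ by $\min(x^0_1,x^0_2)=0$. Put
\[
H_t=\{x^t-\omega_1,\,x^t-\omega_2\},\qquad V_t=\{x^t-\omega_3,\,x^t-\omega_4\},\qquad z^t=x^t-\omega_3-\omega_4 .
\]
The elements of $P^\circ$ over the neighbors of $a$ are the members of the $H_t$ and $V_t$ that lie in $\cB$. The elements of $P'$ over $a$ are the $z^t$ that lie in $\cB$. We have
\begin{equation}\label{eq:layers}
\cdots\prec H_t\prec x^t\prec V_t\prec z^t\prec H_{t+1}\prec\cdots,
\end{equation}
and $x^t$ and $z^t$ are the least upper bounds of $H_t$ and $V_t$.

\emph{Step 1: the order relations pass through adjacent layers.} We claim that if $y\in P$ and $y\prec x^t$, then $y\preceq y'$ for some $y'\in H_t$. If not, then $y=x^t+\alpha\omega_3+\alpha'\omega_4$ with $\alpha,\alpha'\ge0$ not both zero. So $\bk$ drops by $\alpha+\alpha'$ from $a$ to $a+(0,\alpha-\alpha')$. This is impossible, because the first step away from a valley goes up.

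The same argument along the row through $a$ shows that $y\succ x^t$ implies $y\succeq y'$ for some $y'\in V_t$. Since $a$ is a peak of $\bk'$, it also shows that an element of $P'$ below or above $z^t$ is weakly below a member of $V_t$, or weakly above a member of $H_{t+1}$, respectively. When the two compared elements lie in $\cB$, so does the intermediate one, by convexity.

Consequently, $C$ is extended to an order ideal of $P$ by independent choices over the sites $a\in O$. The only conditions are the following. An element $x^t\in\cB$ must be taken if $V_t$ meets $C$, and it may be taken only if $H_t\cap\cB\subseteq C$. For $P'$ the same holds with $z^t,H_{t+1},V_t$ in place of $x^t,V_t,H_t$.

\emph{Step 2: counting the choices.} Off $O$, let $h$ count the elements of $C$ over each site. By \eqref{eq:valley}, $m(a)=g(a)+\zeta_a\cdot h-\xi_a\cdot h$, which does not depend on the values of $h$ on $O$.

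Nothing before $H_0$ in \eqref{eq:layers} lies in $\cB$, since its first or second coordinate is negative. If $x^0\notin\cB$, then $x^0_3<0$ or $x^0_4<0$, and no term of \eqref{eq:layers} lies in $\cB$. In that case $a\notin\mathring F$ and $g(a)=0$. We set $h(a)=0$. Then $m(a)=(E^{\mathsf T}h)(a)=0$, as required.

Now let $x^0\in\cB$. Exactly $1-g(a)$ members of $H_0$ lie outside $\cB$: two if $a$ is in the column $i=i_0$, and one otherwise. Adjoin them to $C$. By convexity, the resulting set meets the sequence $H_0,V_0,H_1,V_1,\dots$ in some full layers followed by at most one half layer. Suppose it has $\lambda$ elements in the $H$'s and $\lambda'$ elements in the $V$'s. Then $\zeta_a\cdot h=\lambda'$ and $m(a)=1+\lambda'-\lambda$. Write $\lambda+\lambda'=4t+s$ with $t\ge0$ and $1\le s\le4$. Step 1 gives the following table.
\[
\begin{array}{c|cccc}
s&1&2&3&4\\ \hline
\lambda&2t+1&2t+2&2t+2&2t+2\\
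\lambda'&2t&2t&2t+1&2t+2\\
m(a)&0&-1&0&1\\
\text{number of $x$'s taken}&t&t\text{ or }t+1&t+1&t+1\\
\text{number of $z$'s taken}&t&t&t&t\text{ or }t+1
\end{array}
\]
The two optional elements do lie in $\cB$. Indeed, $x^0\in\cB$ by assumption, and in the other cases the optional element is the least upper bound of two elements of $\cB$. Let $h(a)$ be the smallest possible number of $x$'s. In every column, $(E^{\mathsf T}h)(a)=\lambda'-h(a)$ is the largest possible number of $z$'s. This proves (2).
\end{proof}

\begin{lemma}\label{lem:word}
Consider the mutation of any quantum seed at a label $u$. Let $\varepsilon_1,\dots,\varepsilon_N\in\{\pm1\}$, and let $\mu\in L$ satisfy $\mu_u=\sum_s\varepsilon_s$. For $S\subseteq\{1,\dots,N\}$ put
\[
\sigma(S)=\sum_{s\in S}\Big(\sum_{r>s}\varepsilon_r-\sum_{r<s}\varepsilon_r\Big).
\]
Then
\begin{equation}\label{eq:word}
\sum_{S\subseteq\{s\,\mid\,\varepsilon_s=-1\}}v^{\sigma(S)}X^{\mu+|S|\beta_u}
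=\sum_{S\subseteq\{s\,\mid\,\varepsilon_s=1\}}v^{\sigma(S)}X'^{\,\cE\mu+|S|\beta_u}.
\end{equation}
The minimum of the frozen parts of the exponents is the same on both sides.
\end{lemma}

\begin{proof}
If $\varepsilon_s=1$, put $n_s=e_u$ and $W_s=X_u$. If $\varepsilon_s=-1$, put $n_s=f$ and $W_s=X'_u$. Let $n_0=\mu-\sum_{s\ge1}n_s$. Its $u$-coordinate is zero, so $\cE n_0=n_0$ and $X^{n_0}=X'^{\,n_0}$. We expand the product $W=X^{n_0}W_1\cdots W_N$ in both seeds.

By \eqref{eq:two}, $W_s=X^{n_s}$ when $\varepsilon_s=1$, and $W_s=X^{n_s}+X^{n_s+\beta_u}$ when $\varepsilon_s=-1$. Choosing $X^{n_s}$ in every factor gives $v^\theta X^\mu$, where $\theta=\sum_{0\le r<s\le N}\langle n_r,n_s\rangle$. We have $\langle\beta_u,n_s\rangle=\varepsilon_s$ for $s\ge1$, and $\langle\beta_u,n_0\rangle=0$. So adding $\beta_u$ at the positions in $S$ adds $\sigma(S)$ to the power of $v$. Thus $v^{-\theta}W$ is the left side of \eqref{eq:word}.

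Again by \eqref{eq:two}, $W_s=X'^{\,\cE n_s}$ when $\varepsilon_s=-1$, and $W_s=X'^{\,\cE n_s}+X'^{\,\cE n_s+\beta_u}$ when $\varepsilon_s=1$. Since $\cE\beta_u=\beta_u$ and $\langle\cE m,\cE n\rangle'=\langle m,n\rangle$, the same computation shows that $v^{-\theta}W$ is the right side.

The frozen parts of $f$ and $f+\beta_u$ are $[-\eta_u]_+$ and $[\eta_u]_+$, whose minimum is zero. So on both sides the minimum in question is the frozen part of $n_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $\epsilon=1$. Put
\[
\tilde g=\bar g+\sum_{o\in\triangle}\iota_o,\qquad Z=\sum_D v^{Q(h_D)}X^{\tilde g+\beta(h_D)}.
\]
We must show that $Z=T_p$, and that the frozen parts of the exponents in $Z$ have minimum zero. If $p\in\bk$, then $P$ and $\triangle$ are empty and $g=\delta_{a_0}$, so both claims hold. By Proposition \ref{prop:cons}, upward mutations lead from $\bk$ to the surface $\bk^p$ of \eqref{eq:top}. Every surface on the way is admissible for $p$ and has height at most $k_0$ at $a_0$. It is therefore enough to show that neither $Z$ nor the minimum changes under a mutation as in Proposition \ref{prop:local}.

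By Proposition \ref{prop:local}(1), $\triangle'$ is obtained from $\triangle$ by removing $-\sum_{a\in O}g(a)$ centers, each with $\iota_o=[-\eta_O]_+$. Together with $g'=Eg$ and \eqref{eq:fold}, this gives $\tilde g'=\cE\tilde g$. Also $E^2=1$ gives $\{E^{\mathsf T}h,Em\}=\{h,m\}$ for all $h,m$. Since $B_{\bk'}=EB_\bk E^{\mathsf T}$, for every $h\in\Z^{(R)}$ we obtain
\begin{equation}\label{eq:inv}
\begin{gathered}
g'+B_{\bk'}E^{\mathsf T}h=E(g+B_\bk h),\qquad Q'(E^{\mathsf T}h)=Q(h),\\
\tilde g'+\beta'(E^{\mathsf T}h)=\cE(\tilde g+\beta(h)).
\end{gathered}
\end{equation}

Fix an order ideal $C$ of $P^\circ$, and take $h$, $m$ and $A_\pm$ from Proposition \ref{prop:local}(2). The set $A_+\cup A_-$ is finite and lies in one orbit, so we can list it as $a_1>\dots>a_N$. Put $\varepsilon_s=m(a_s)$ and $\mu=\tilde g+\beta(h)$. Then $\mu_O=\sum_s\varepsilon_s$. Identifying $a_s$ with $s$, we have $\{1_S,m\}=\sigma(S)$.

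For $S\subseteq O$, both $B_\bk1_S$ and $B_{\bk'}1_S$ vanish on $O$. Moreover $Em=-m$ on $O$. So \eqref{eq:Q} and \eqref{eq:inv} give
\[
Q(h+1_S)=Q(h)+\sigma(S),\qquad Q'(E^{\mathsf T}h-1_S)=Q(h)-\{1_S,Em\}=Q(h)+\sigma(S).
\]
Since $\beta'_O=-\beta_O$, the corresponding exponents are
\[
\tilde g+\beta(h+1_S)=\mu+|S|\beta_O,\qquad \tilde g'+\beta'(E^{\mathsf T}h-1_S)=\cE\mu+|S|\beta_O .
\]
Hence the terms of $Z$ that extend $C$ sum to $v^{Q(h)}$ times the left side of \eqref{eq:word}. The terms of $Z'$ that extend $C$ sum to $v^{Q(h)}$ times the right side. Applying Lemma \ref{lem:word} for each $C$ completes the case $\epsilon=1$.

For $\epsilon=-1$, apply this case to the reflected system of Remark \ref{rem:refl}, with the opposite order on $\Gamma$. Reflection negates $B$ and $\eta$, and it preserves the coefficient $I_o$ in each exchange relation. The reversal of the order compensates for the replacement of $v$ by $v^{-1}$. This gives \eqref{eq:main} and \eqref{eq:nu}.
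\end{proof}

\begin{cor}[Quantum $F$-polynomials]\label{cor:F}
Suppose the seed on $\bk$ has principal coefficients and $\epsilon=1$. Then
\[
T_p=\sum_{\mathbf n\in\Z^{(R/\Gamma)}}F_{\mathbf n}(v)\,X^{\bar g+\sum_u\mathbf n_u\beta_u},\qquad F_{\mathbf n}(v)=\sum_{D\,:\,\bar h_D=\mathbf n}v^{\ind(D)}.
\]
The polynomial $F_{\mathbf n}(v)$ is independent of the order on $\Gamma$, and $F_{\mathbf n}(v)=F_{\mathbf n}(v^{-1})$.
\end{cor}

\begin{proof}
Here $\eta(h_D)\ge0$ and $\eta(h_\emptyset)=0$, so $\nu=0$. Distinct $\mathbf n$ give distinct monomials, so $F_{\mathbf n}$ is determined by $T_p$. Reversing the order negates the index.
\end{proof}

\section{Perfect-matching solution}\label{sec:match}

In this section $R=\Z^2$ and $p\notin\bk$. We recall the graph of \cite{Sp,V}. The quiver of $B_\bk$ is planar, and its dual is a bipartite graph whose faces are indexed by $\Z^2$. Let $G_{p,\bk}$ be the subgraph formed by the sides of the faces in $\mathring F$. These faces are \emph{closed}. The sites outside $\mathring F$ with a neighbor in $\mathring F$ are the \emph{open} faces.

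Let $M$ be a perfect matching of $G_{p,\bk}$. Suppose that a face $a$ has $n_1$ sides in $M$, and $n_0$ sides in $G_{p,\bk}$ but not in $M$. Put
\[
m_M(a)=\begin{cases}\lceil (n_0-n_1)/2\rceil-1,&a\text{ closed},\\ \lceil (n_0-n_1)/2\rceil,&a\text{ open},\\ 0,&\text{otherwise.}\end{cases}
\]
The \emph{face-weight} of $M$ is $w_f(M)=\prod_a t_a^{m_M(a)}$, where $t_a=T_{a,\bk(a)}$.

\begin{thm}[Speyer \cite{Sp}]\label{thm:Sp}
For the commutative system with $I=J=1$ and $\Gamma=0$, we have $T_p=\sum_M w_f(M)$.
\end{thm}

The statement in \cite{Sp} has $p$ above $\bk$. The other case follows from $k\mapsto-k$.

\begin{remark}\label{rem:window}
In the commutative system with $\Gamma=0$, the variable $T_p$ and all our formulas involve only finitely many values of $\bk$. Let $\fund(i,j)=(i+j\bmod2)-1$. For odd $n$, truncate $\bk$ from above by $\max(\fund,\,n-|a|)$ and from below by $\min(\fund,\,|a|-n)$. For large $n$ this leaves the relevant values unchanged. It also preserves $\mathring F$, which is connected and contains $a_0$. So in such statements we may assume that $\bk$ differs from $\fund$ at finitely many sites.
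\end{remark}

\begin{prop}\label{prop:bij}
For each perfect matching $M$ there is a unique $h_M\in\Z^{(R)}$ with $m_M=g+\epsilon B_\bk h_M$. The rule $h_M=h_D$ is a bijection between the perfect matchings of $G_{p,\bk}$ and the order ideals of $P$.
\end{prop}

\begin{proof}
We first show that $B_\bk$ is injective on $\Z^{(R)}$. Let $h\ne0$, and let $i$ be the rightmost column meeting its support. Choose an interval $[j_1,j_2]$ that contains the support of $h(i,\cdot)$. For $j$ in this interval, the values $(Bh)(i+1,j)$ are obtained from the values $h(i,j)$ by a tridiagonal matrix with diagonal entries $\pm1$. Its entries $(j,j+1)$ and $(j+1,j)$ correspond to the two diagonals of one unit square. By \eqref{eq:B}, at most one of them is nonzero. So the determinant is $\pm1$, and $Bh\ne0$.

Thus the vectors $m_D$ are distinct. Theorem \ref{thm:Sp}, and Theorem \ref{thm:main} with $v=1$, $\Gamma=0$ and no frozen labels, give $\sum_M t^{m_M}=\sum_D t^{m_D}$. The proposition follows by comparing terms.
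\end{proof}

Rotating the matched edges around a closed face $a$ changes $m_M$ by $\pm B_\bk\delta_a$, and hence changes $h_M$ by $\pm\delta_a$. So $h_M$ is the usual height function, measured from the matching with exponent vector $g$. Neither the graph nor the bijection depends on $\Gamma$. Theorem \ref{thm:main} therefore takes the following form.

\begin{thm}[Perfect-matching solution]\label{thm:match}
Under the hypotheses of Theorem \ref{thm:main}, with $R=\Z^2$ and $p\notin\bk$,
\[
T_p=\sum_M v^{\frac12\{h_M,\,g+m_M\}}\,X^{\overline m_M+\epsilon\eta(h_M)+\nu},
\]
where $M$ runs over the perfect matchings of $G_{p,\bk}$.
\end{thm}

We now return to the system of \cite{V}. It has $v=1$, $\Gamma=0$ and principal coefficients $c_{i,j}$ on $\fund$. By \cite[Theorem 3.2]{V}, its coefficients are
\[
I_{i,j,k}=\prod_{|s|\le-k-1}c_{i+s,j},\qquad J_{i,j,k}=\prod_{|s|\le k}c_{i,j+s},
\]
where empty products equal $1$. By \cite[Proposition 3.3]{V}, on a surface $\bk$ reached from $\fund$ by finitely many mutations, the coefficient at a site $a$ of height $k$ is
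\begin{equation}\label{eq:y}
y_{a,\bk}=\frac{J_{a,k+1}}{I_{a,k+1}}\ \prod_{\substack{b=a\pm(1,0)\\ \bk(b)<k}}I_{b,k}\ \prod_{\substack{b=a\pm(0,1)\\ \bk(b)<k}}J_{b,k}^{-1}.
\end{equation}
For other surfaces we take \eqref{eq:y} as the definition.

\begin{cor}\label{cor:V}
Let $\bk$ be any stepped surface, and let $p\notin\bk$ be any point for which it is admissible. The T-system with principal coefficients on $\fund$ has the solution
\[
T_p=\Big(\prod_{o\in\triangle}I_o\Big)\sum_M w_f(M)\prod_{a\in\mathring F}y_{a,\bk}^{\,\epsilon h_M(a)} .
\]
\end{cor}

\begin{proof}
By Remark \ref{rem:window} and Proposition \ref{prop:cons}, we may assume that $\bk$ is reached from $\fund$ by finitely many mutations. Apply Theorem \ref{thm:match} at $v=1$, with $X^{\eta_a}=y_{a,\bk}$ and the first expression for $\nu$ in \eqref{eq:nu}.
\end{proof}

If $\bk\ge\fund$ and $\epsilon=1$, the prefactor is $1$. Distinct matchings have distinct face-weights, so the product of the $y$'s is then the pairing-weight of \cite[Theorem 4.9]{V}. Thus that theorem is a special case of the corollary. The corollary itself could also be derived from Speyer's theorem and the separation formula of \cite{FZ4}. The powers of $v$ in Theorem \ref{thm:match} are not visible in those commutative results.

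\section{Other T-systems}\label{sec:app}

In this section $[n]_v=(v^n-v^{-n})/(v-v^{-1})$.

\subsection{Gale--Robinson recurrences}

Let $1\le r,s<N$, with $\gcd(r,s,N)=1$ and $s\notin\{r,N-r\}$. Take $R=\Z^2$, and label the points by the integers
\[
\ell(i,j,k)=\tfrac N2(i+j+k-1)-ri-sj .
\]
Let $\Gamma$ consist of the translations of the set of points that preserve $\ell$. Condition (ii) holds because $|N-2r|<N$ and $|N-2s|<N$. Condition (iii) holds because $s\notin\{r,N-r\}$. The points with $1\le\ell\le N$ form a periodic stepped surface $\bk$, whose orbits are labeled $1,\dots,N$. Writing $T_n$ for $T_p$ when $\ell(p)=n$, the quantum T-system becomes
\[
T_{n+N}=\nord{J_n\,T_{n+r}T_{n+N-r}T_n^{-1}}+\nord{I_n\,T_{n+s}T_{n+N-s}T_n^{-1}} .
\]
For $n>N$, the poset of $T_n$ consists of the $x\in\Z^4_{\ge0}$ for which
\[
n-N-rx_1-(N-r)x_2-sx_3-(N-s)x_4
\]
lies in $\{1,\dots,N\}$. This number is the label of the orbit over which $x$ lies.

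Corollary \ref{cor:F} gives the quantum $F$-polynomial of every $T_n$ with $n>N$, and Theorem \ref{thm:main} covers $n\le0$ as well. At $v=1$, up to conventions, we recover the expansions of \cite{JMZ,CM,GW}. Since $R/\Gamma$ is finite, the Lefschetz property proved in \cite{Da} says that each $F_{\mathbf n}(v)$ is a sum of quantum integers. So the index is unimodal, in each parity class, on the matchings with a given $\bar h_M$.

\begin{ex}[Quantum Somos-4]
Let $(N,r,s)=(4,1,2)$ and $p=(0,0,5)$, so that $n=8$. Order $\Gamma$ lexicographically. The poset has nine elements:
\[
\begin{array}{c|ccccccc}
x&\omega_3,\ \omega_4&\omega_1+\omega_3,\ \omega_1+\omega_4&0&\omega_2&\omega_1&2\omega_1&3\omega_1\\ \hline
\text{site}&(0,\pm1)&(1,\pm1)&(0,0)&(-1,0)&(1,0)&(2,0)&(3,0)\\
\text{label}&2&1&4&1&3&2&1
\end{array}
\]
The vector $g$ equals $1$ at $(0,0)$ and $(0,\pm2)$, and $-1$ at $(0,\pm1)$.

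The ideal $D=\{\omega_3,\omega_4,0\}$ has index $0$. On the orbit labeled $1$, the vector $m_D$ equals $-1$ at $(1,1)>(1,-1)>(-1,0)$ and vanishes elsewhere. By \eqref{eq:flip}, adding the element over one of these three sites gives index $-2$, $0$ or $2$, respectively. Hence $F_{(1,2,0,1)}=[3]_v$. The $23$ order ideals together give
\begin{align*}
\sum_{\mathbf n}F_{\mathbf n}(v)\,y^{\mathbf n}={}&1+[2]_v\,y_2(1+y_1)+y_2^2\big(1+[2]_vy_1+y_1^2\big)\\
&+y_2^2y_4\big(1+[3]_vy_1+[3]_vy_1^2+y_1^3\big)\\
&+y_1^2y_2^2y_3y_4(1+y_1)+y_1^2y_2^3y_3y_4\big(1+[2]_vy_1+y_1^2\big),
\end{align*}
where the $y_u$ are commuting bookkeeping variables.
\end{ex}

\subsection{The $A_r$ T-systems and Q-systems}

Let $r_-=1$ and $r_+=r$, so that the poset lies in the box $x_1\le r-i_0$, $x_2\le i_0-1$.

For $\Gamma=0$ the index vanishes, and the exponents in \eqref{eq:main} are distinct because the $\beta_u$ are linearly independent. So every solution of the quantum $A_r$ T-system, for any admissible surface, is a sum of normalized monomials with all coefficients equal to $1$. For $r=1$ the poset is a zigzag, and we obtain another form of the solution in \cite{DFK12}.

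For $\Gamma=\Z(0,2,0)$, the variable $Q_{i,k}=T_{i,j,k}$ does not depend on $j$, and periodic surfaces correspond to Motzkin paths. Without frozen variables this is the quantum $A_r$ Q-system of \cite{DFK11}, up to normalization. Theorem \ref{thm:main} expands $Q_{i,k}$ for every $i$, every $k$ and every Motzkin path. For $r=1$ this is the Kronecker quiver treated in \cite{CL}.

\subsection{Pentagram maps}

Let $3\le\kappa\le n-1$. The higher pentagram map on twisted $n$-gons is the Y-pattern of $\fund$ modulo the lattice generated by $(\kappa,2-\kappa,0)$ and $(n,-n,0)$; see \cite{Gl} and \cite[Section 8.3]{V}. This is a period lattice, and $\fund$ is admissible for every point. The quantum Y-variable at a valley $a$, with center $o=(i,j,k)$ above it, is
\[
X^{\beta_{\bar a}}=\nord{J_oI_o^{-1}\,T_{i-1,j,k}T_{i+1,j,k}T_{i,j-1,k}^{-1}T_{i,j+1,k}^{-1}} .
\]
Theorem \ref{thm:main} gives each of the four $T$-factors explicitly. This quantizes the expression for the iterates in \cite[Section 8.3]{V}.

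\section{Conclusion and Discussion}

Theorem \ref{thm:main} solves the quantum T-system in the plane and in strips, for all coefficients of geometric type, all admissible points and surfaces, and all period lattices. It settles the case of arbitrary $p$ and $\bk$ and the quantum version, both left open in \cite{V}. The periodic and non-periodic systems are governed by the same matchings. The periods enter only through the identification of variables and the quadratic statistic $\ind$.

We have not treated walls in both the $i$ and $j$ directions, or mutations at sites other than valleys and peaks. We also have no bijective proof of the symmetry and unimodality of the index.

Lemma \ref{lem:word} holds for every quantum seed. We therefore expect the method to apply to other quivers that have a covering with an orderable deck group, such as those of other dimer models on the torus. It would be interesting to compare the resulting formulas with the covering relations for refined BPS invariants proposed in \cite{ACFM}.

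\end{document}
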